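\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\rest}{\restriction}
\newcommand{\Gi}{\Gamma^\infty}
\newcommand{\ADR}{\mathsf{AD}_{\mathbb{R}}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\Sealing}{\mathsf{Sealing}}
\newcommand{\OD}{\mathrm{OD}}
\renewcommand{\models}{\vDash}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
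\newenvironment{proof}{{\it Proof.}}{\nopagebreak\mbox{}{\hfill$\square$}\par\bigskip}

\title{Initial segments of the universe from determinacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assume that there are a supercompact cardinal and a proper class of Woodin cardinals. We show that every rank initial segment of $V$ is a rank initial segment of a generic extension, by a strategically $\sigma$-closed poset, of an inner model of $\ADR$ whose sets of reals are exactly the universally Baire sets.

For the proof we enlarge the Chang model over the universally Baire sets so that a prescribed set becomes generic over it. The larger model still satisfies $\ADR+$``$\omega_1$ is supercompact'', and small forcing does not change its theory. As a corollary, a $\Sigma_1$ statement with parameters in the Chang model that can be forced without adding countable sequences can be forced by a collapse $Coll(\omega_1,\lambda)$.
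\end{abstract}

By a real we mean a member of $\omega^\omega$. A set of reals $B$ is \textit{universally Baire} if for each poset there are trees $U,U'$ with $B=p[U]$ whose projections are complementary in all extensions by that poset. If $g$ is generic for the poset, then $B^g$ is $p[U]$ as computed in $V[g]$. The collection of all universally Baire sets is denoted by $\Gi$. Woodin introduced the following principle.

\begin{definition}
$\Sealing$ holds if for all set generic extensions $V[g]\subseteq V[g*h]$,
\begin{enumerate}
\item in $V[g]$, the model $L(\Gi,\bR)$ satisfies $\mathsf{AD}^+$ and has no sets of reals outside $\Gi$, and
\item the map $B\mapsto B^h$ extends to an elementary embedding from the $L(\Gi,\bR)$ of $V[g]$ into that of $V[g*h]$.
\end{enumerate}
\end{definition}

All the results in this paragraph assume a proper class of Woodin cardinals. Woodin forced $\Sealing$ by a collapse above a supercompact cardinal (see \cite{Tower}). Sargsyan and Trang \cite{ST} forced it from a strong cardinal and self-iterability, by representing $L(\Gi,\bR)$ as a derived model. M\"uller and Sargsyan \cite{MS} extended that method to some larger models. Poveda \cite{Poveda} has now shown that a supercompact cardinal implies $\Sealing$ outright. Using this and two supercompact cardinals, Koschat \cite{Koschat} proved that the Chang-plus model over $\Gi$, which is built from $\Gi$, $Ord^\omega$ and the club filters, is a model of determinacy with a generically absolute theory. See also \cite{KMS}.

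These theorems produce larger and larger models of determinacy inside $V$. Our concern is the distance that remains between such models and $V$ itself. M\"uller and Sargsyan \cite[Section 1]{MS} asked whether $\mathsf{MM}^{++}$ implies that all $\omega_1$-sequences of ordinals lie in an extension of a model of determinacy by a homogeneous, countably closed class forcing. We show that large cardinals give a local representation of this kind for all sets, with no forcing axiom. The closure property we use is due to Shelah \cite[Chapter V]{Shelah}.

\begin{definition}\label{complete}
A poset $\bP$ is \textbf{complete} if for large $\chi$ and club many countable $Z\prec H_\chi$, every filter on $\bP\cap Z$ that meets all the dense sets in $Z$ has a lower bound in $\bP$.
\end{definition}

A complete poset is strategically $\sigma$-closed: when two players alternately choose a descending $\omega$-sequence of conditions, the second player can ensure a lower bound by making the sequence generic over a model in the club.

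\begin{theorem}\label{main}
Suppose there are a supercompact cardinal and a proper class of Woodin cardinals. Then for every ordinal $\alpha$ there are an inner model $N$, a poset $\bP\in N$ and an $N$-generic $G\subseteq\bP$ in $V$ such that
\begin{enumerate}
\item $\bR\cup\alpha^\omega\subseteq N$, $\wp(\bR)\cap N=\Gi$ and $N\models\ZF+\DC+\ADR$,
\item $\bP$ is complete in $V$, and
\item $V_\alpha^{N[G]}=V_\alpha$.
\end{enumerate}
\end{theorem}

Thus whatever holds in some $V_\alpha$ can be forced over a model of $\ADR$ by a complete poset. This applies to the value of the continuum, to forcing axioms for posets of a given size, and to local large cardinal axioms of any strength.

The model $N$ is found inside an enlargement of the Chang-plus model. Let $\cC$ be the class of pairs $(Y,E)$ such that $E\subseteq\wp_{\omega_1}(Y)$ contains a club. Let $\cL_\alpha$ be the class of propositional formulas built from variables $v_\xi$, $\xi<\alpha$, by negation and by disjunction of arbitrary sets of formulas. A set of ordinals $A$ satisfies $v_\xi$ if $\xi\in A$.

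\begin{definition}\label{model}
Suppose $\theta$ is inaccessible. Let $T$ be the class of $\varphi\in\bigcup_{\alpha<\theta}\cL_\alpha$ such that $Coll(\omega,{<}\theta)$ forces that some set of ordinals satisfies $\varphi$. Let $D|0$ be the transitive closure of $\{\Gi\}$, take unions at limits, and set
\[
D|(\xi+1)=\mathrm{Def}(D|\xi,\in,T\cap D|\xi,\cC\cap D|\xi)\cup\wp_{\omega_1}(D|\xi).
\]
Let $D=D^\theta=\bigcup_\xi D|\xi$.
\end{definition}

$D$ is an inner model of $\ZF$, also in the language with predicates for $T$ and $\cC$. It is closed under countable sequences, so it satisfies $\DC$.

\begin{theorem}\label{sealed}
Suppose $\kappa$ is supercompact, there is a proper class of Woodin cardinals, and $\theta>\kappa$ is inaccessible. Let $D=D^\theta$.
\begin{enumerate}
\item $\wp(\bR)\cap D=\Gi$ and $D\models\ADR$.
\item For each $Y\in D$, the club filter on $\wp_{\omega_1}(Y)$ is an ultrafilter on the sets in $D$. Hence $D\models$``$\omega_1$ is supercompact''.
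\item Every bounded subset of $\theta$ belongs to a set generic extension of $D$.
\item If $g$ is generic for a poset in $V_\kappa$ and $B\in\Gi$, then $(D,\in,B)\equiv((D^\theta)^{V[g]},\in,B^g)$.
\end{enumerate}
\end{theorem}

Clause 3 is proved by Vop\v{e}nka's argument, which says nothing about closure of the forcing. The second half of the proof of Theorem \ref{main} shows that, because of clause 2, such a generic can be traded for one coming from a complete poset. This also gives the following relative of Woodin's $\Sigma^2_1$ absoluteness theorem, in which arbitrary ordinals are allowed as parameters.

\begin{corollary}\label{distributive}
Assume the hypothesis of Theorem \ref{main}. Suppose $\varphi$ is $\Sigma_1$, $a\in L(\Gi,Ord^\omega)$, and $\varphi[a]$ holds in some extension by a $\sigma$-distributive poset. Then $Coll(\omega_1,\lambda)$ forces $\varphi[a]$ for all large $\lambda$.
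\end{corollary}

\begin{remark}
\begin{enumerate}
\item Some restriction on $a$ is needed in Corollary \ref{distributive}. Consider the statement ``$a$ contains a club'' for a stationary, co-stationary $a\subseteq\omega_1$.
\item Theorem \ref{main} does not settle the question from \cite{MS} as it was posed. The model $N$ depends on $\alpha$. We do not claim that $\bP$ is homogeneous, that the club witnessing its completeness belongs to $N$, or that $N[G]$ satisfies choice above $\alpha$.
\end{enumerate}
\end{remark}

For the rest of the paper, $\kappa$ and $\theta$ are as in Theorem \ref{sealed}, and there is a proper class of Woodin cardinals. Section \ref{sec:tower} lists the facts we need about the stationary tower. Section \ref{sec:hulls} presents Poveda's construction of a generic hull $M$ of $V$ that has an initial segment of $V$ as its generic ultrapower. Section \ref{sec:correct} studies the sets common to $V$ and $M(\bR)$, and Section \ref{sec:der} uses this to prove Theorem \ref{sealed}. Sections \ref{sec:codes} and \ref{sec:main} prove Theorem \ref{main}. Corollary \ref{distributive} is proved in Section \ref{sec:dist}.

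\section{Symmetric extensions and the countable tower}\label{sec:tower}

For a transitive model $W$ we write $W_\alpha$ for $V_\alpha^W$. Suppose $W\models\ZFC$ and $\delta$ is inaccessible in $W$. A set of reals $\rho$ is \textit{$\delta$-symmetric over $W$} if, in some outer model, $\rho=\bR^{W[g]}$ for a $W$-generic $g\subseteq Coll(\omega,{<}\delta)$. By \cite[Lemma 3.1.5]{Tower}, this holds if and only if
\begin{enumerate}
\item[(S1)] each $x\in\rho$ lies in a generic extension of $W$ by a poset in $W_\delta$,
\item[(S2)] $\bR^{W[x,y]}\subseteq\rho$ for all $x,y\in\rho$, and
\item[(S3)] each $\alpha<\delta$ is countable in $W[x]$ for some $x\in\rho$.
\end{enumerate}
In that case $\rho$ is also $\delta$-symmetric over $W[x]$ for $x\in\rho$. Each element of the model $W(\rho)$ is definable there from an element of $W$ and a real. By homogeneity, a statement about $x$ and elements of $W$ holds in $W(\rho)$ just in case $W[x]$ satisfies that it is forced to hold in the symmetric extension. As usual, $Hom^*$ consists of the sets $p[U]\cap\rho$ such that for some $x\in\rho$ there is $U'$ with $U,U'\in W[x]$ and $W(\rho)\models p[U]=\bR\setminus p[U']$.

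Let $\bQ_{<\kappa}$ be the countable stationary tower. Given sets $X,X'$, write $X\sqsubseteq X'$ if $X\subseteq X'$ and $X'\cap V_\alpha=X\cap V_\alpha$ for all $\alpha\in X\cap\kappa$. Say that $X$ \textit{captures} $b\in\bQ_{<\kappa}$ if $b\in X$ and $X\cap\bigcup b\in b$. If $X$ is an elementary submodel containing $\kappa$, then this persists to all $X'\sqsupseteq X$.

\begin{theorem}[Woodin]\label{woodin}
Let $J\subseteq\bQ_{<\kappa}$ be generic and $\bR^*=\bR^{V[J]}$.
\begin{enumerate}
\item $Ult(V,J)$ is well-founded, $\kappa=\omega_1^{V[J]}$, and $\bR^*$ is $\kappa$-symmetric over $V$.
\item Each countable sequence of ordinals in $V[J]$ lies in $V[x]$ for some $x\in\bR^*$.
\item In $V$, suppose $\Omega>\kappa$ is inaccessible and $X\prec V_\Omega$ is countable and contains $\kappa$. If $E\in X$ is predense in $\bQ_{<\kappa}$, then some countable $X'\prec V_\Omega$ with $X\sqsubseteq X'$ captures a member of $E$.
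\end{enumerate}
\end{theorem}

See \cite[Sections 2.5, 2.7 and 3.1]{Tower}, and for clause 3 also \cite[Lemma 2.8]{Poveda}. Let $j$ be the ultrapower embedding given by $J$. Counting functions shows that $j(\xi)=\xi$ whenever $\xi$ is a strong limit cardinal of cofinality greater than $\kappa$.

\begin{theorem}[Poveda, \cite{Poveda}]\label{poveda}
For every generic $J\subseteq\bQ_{<\kappa}$, $j(\Gi)=(\Gi)^{V[J]}$.
\end{theorem}

\begin{corollary}\label{hom}
For every generic $J\subseteq\bQ_{<\kappa}$, $j(\Gi)$ is the $Hom^*$ of $V(\bR^*)$.
\end{corollary}
\begin{proof}
We recall why $(\Gi)^{V[J]}=Hom^*$; see \cite{DMT} for the facts used. Since $\kappa$ is supercompact in each $V[x]$, a set that is ${<}\kappa$-universally Baire there is universally Baire there. Its extension to $V[J]$ is then universally Baire. Conversely, a universally Baire set of $V[J]$ has a homogeneity system consisting of $\theta$-complete measures. These measures are generated by measures of $V$, so by Theorem \ref{woodin}(2) the system comes from some $V[x]$. The Martin--Solovay construction in $V[x]$ gives the required trees.
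\end{proof}

\section{Generic hulls}\label{sec:hulls}

The construction in this section, including Lemmas \ref{ultrapower} and \ref{projection}, is due to Poveda \cite[Section 2]{Poveda}. We give the proofs because we need the forcing itself.

Fix inaccessible cardinals $\Lambda<\Omega$ above $\theta$ and a normal fine measure $\cU$ on $\wp_\kappa(V_\Lambda)$. Let $\bX$ be the poset of countable $X\prec V_\Omega$ containing $\kappa,\theta,\Lambda,\cU$ and $\Gi$, where $X'$ is stronger than $X$ if $X\sqsubseteq X'$. It is $\sigma$-closed. If $X\prec V_\Omega$ and $w$ is a subset of a member of $X$, let
\[
X[w]=\{f(\vec a): f\in X \text{ is a function and } \vec a\in w^{<\omega}\cap \mathrm{dom}(f)\}.
\]
Then $X\cup w\subseteq X[w]\prec V_\Omega$.

\begin{lemma}\label{extension}
Let $X\in\bX$.
\begin{enumerate}
\item If $\mathcal W\in X$ is a $\kappa$-complete ultrafilter and $a\in\bigcap(\mathcal W\cap X)$, then $X\sqsubseteq X[\{a\}]$.
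\item If $\kappa\le\beta\in X$ and $z\in V_\beta$, then there are $X'\sqsupseteq X$ in $\bX$, $f\in X'$ and $\mu\in X'\cap\kappa$ with $z=f(X'\cap V_\mu)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For clause 1, suppose $f\in X$, $\alpha\in X\cap\kappa$ and $f(a)\in V_\alpha$. Then $f$ is constant on a set in $\mathcal W\cap X$, so $f(a)\in X$.

For clause 2, take a fine $\kappa$-complete ultrafilter on $\wp_\kappa(V_\beta)$ that belongs to $X$. Choose $y$ such that $z\in y$ and $y$ lies in all the measure one sets in $X$. Let $Y_0=X[\{y\}]$. Then $X\sqsubseteq Y_0$ and $|y|\ge\sup(X\cap\kappa)$. In $Y_0$, choose a measurable $\mu\in(|y|,\kappa)$, a normal measure on $\mu$, and pairwise disjoint stationary sets $S_u\subseteq\mu$, for $u\in y$, consisting of ordinals of cofinality $\omega$.

Build a continuous chain $(Y_\xi:\xi<\mu)$ by letting $Y_{\xi+1}=Y_\xi[\{\nu_\xi\}]$, where $\nu_\xi<\mu$ lies in all the measure one sets in $Y_\xi$. As in clause 1, $Y_\xi\cap V_\alpha=Y_0\cap V_\alpha$ for $\alpha\in Y_0\cap\mu$. The ordinals $\sup(Y_\xi\cap\mu)$ form a club in $\mu$, so one of them is in $S_z$. For that $\xi$, take a countable $X'$ with $Y_0\subseteq X'\prec Y_\xi$ and $\sup(X'\cap\mu)=\sup(Y_\xi\cap\mu)$. Then $X\sqsubseteq X'$, and $z$ is the unique $u\in y$ with $\sup(X'\cap\mu)\in S_u$.
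\end{proof}

Let $h\subseteq\bX$ be generic and $X^*=\bigcup h$. Let $\pi:M\to V_\Omega$ be the inverse of the transitive collapse of $X^*$, and write $\bar a=\pi^{-1}(a)$. Set $\Omega'=\sup(X^*\cap\Omega)$ and
\[
J=\{b\in\bQ^M_{<\bar\kappa}: X^*\text{ captures }\pi(b)\}.
\]

\begin{lemma}\label{ultrapower}
$J$ is $M$-generic, $Ult(M,J)=V_{\Omega'}$, and $\pi$ is the ultrapower embedding.
\end{lemma}
\begin{proof}
For $\alpha\in X^*\cap\kappa$, the set $X^*\cap V_\alpha$ is countable and lies in $V$. By elementarity, $X^*\cap Y$ lies in every club of $\wp_{\omega_1}(Y)$ that belongs to $X^*$, for $Y\in X^*\cap V_\kappa$. It follows that $J$ is a filter. It is generic by Theorem \ref{woodin}(3) and density. By \L o\'s's theorem, the map
\[
[f]_J\mapsto\pi(f)\bigl(X^*\cap\pi(\textstyle\bigcup b)\bigr),\qquad\text{where }\mathrm{dom}(f)=b\in J,
\]
is an elementary embedding of $Ult(M,J)$ into $V_\Omega$. Its composition with the ultrapower embedding is $\pi$. Its range is contained in $V_{\Omega'}$, and is all of $V_{\Omega'}$ by Lemma \ref{extension}(2) and density. So it is the transitive collapse.
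\end{proof}

\begin{corollary}\label{summary}
\begin{enumerate}
\item $V_{\Omega'}\subseteq M[J]$, $\bar\kappa=\omega_1$, $\bar\theta=\theta$ and $\bar\Lambda=\Lambda$.
\item $\bR$ is $\bar\kappa$-symmetric over $M$, and $\Gi$ is the $Hom^*$ of $M(\bR)$.
\item If $Y\in M(\bR)$, then every countable subset of $Y$ in $V[h]$ belongs to $M(\bR)$.
\end{enumerate}
\end{corollary}
\begin{proof}
We have $V_{\Omega'}\subseteq M[J]\subseteq V[h]$, so $\bR^{M[J]}=\bR$. Theorem \ref{woodin} holds in $M$. Corollary \ref{hom}, read with $\Gi$ as a parameter, holds in $V_\Omega$ and so transfers to $M$. This gives clauses 1 and 2. For clause 3, $Y$ is the image in $M(\bR)$ of $\xi\times\bR$ for some $\xi<\Omega'$. A countable sequence from $\xi$ in $V[h]$ lies in $V_{\Omega'}$, hence in $M[J]$, and hence in $M(\bR)$ by Theorem \ref{woodin}(2).
\end{proof}

\begin{lemma}\label{projection}
Suppose $X\in\bX$ and $\kappa\le\beta\in X$. If $w\prec V_{\beta+\omega}$ is countable and $X\cap V_{\beta+\omega}\sqsubseteq w$, then $X\sqsubseteq X[w]$ and $X[w]\cap V_{\beta+\omega}=w$. Consequently, for each $\xi<\theta$, the pair $(M_\xi,J)$ lies in an intermediate extension $V[h']\subseteq V[h]$ by a poset in $V_\theta$.
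\end{lemma}
\begin{proof}
Suppose $f\in X$, $\vec a\in w^{<\omega}$ and $f(\vec a)\in V_{\beta+\omega}$. Choose $n$ with $\vec a,f(\vec a)\in V_{\beta+n}$. The function $f\cap(V_{\beta+n}\times V_{\beta+n})$ belongs to $X\cap V_{\beta+\omega}\subseteq w$, so $f(\vec a)\in w$. This proves the first assertion.

It follows that, below any condition containing $\beta$, the map $X\mapsto X\cap V_{\beta+\omega}$ is a projection to a cone in the poset of countable elementary submodels of $V_{\beta+\omega}$ ordered by $\sqsubseteq$. Apply this with $\beta=\max(\kappa,\pi(\xi))<\theta$. The projected generic $h'$ has union $X^*\cap V_{\beta+\omega}$, and this set determines $M_\xi$ and $J$.
\end{proof}

\section{Some correctness results}\label{sec:correct}

We keep the notation of Section \ref{sec:hulls}. Our goal is to show that $M(\bR)$ computes $T$ and $\cC$ correctly on the sets it shares with $V$, and that the sets of reals it shares with $V$ are universally Baire.

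Working in $M(\bR)$, let $T^*$ be the class of $\varphi\in\bigcup_{\alpha<\theta}\cL_\alpha$ such that $Coll(\omega,\bR)\times Coll(\omega,{<}\theta)$ forces that some set of ordinals satisfies $\varphi$.

\begin{lemma}\label{Tcorrect}
If $\varphi\in V\cap M(\bR)$, then $\varphi\in T$ if and only if $\varphi\in T^*$.
\end{lemma}
\begin{proof}
Let $g\subseteq Coll(\omega,{<}\theta)$ be $V[h]$-generic and let $\rho=\bR^{M[J][g]}$. We claim that $\rho$ is $\theta$-symmetric over $V$. A real $x\in\rho$ has a name in some $M_\xi$, $\xi<\theta$, which is evaluated using $J$ and $g\rest\xi$. So (S1) follows from Lemma \ref{projection}. If $x,y\in\rho$, then each real of $V[x,y]$ lies in $L_\theta[m,x,y]$ for some set of ordinals $m\in V_\theta$. Since $V_\theta\subseteq M[J]$, that real is in $\rho$. This is (S2), and (S3) is clear.

Next, choose an $M[J]$-generic enumeration $e:\omega\to\bR$ in some $M[J][g\rest\xi]$. Then $M(\bR)[e]=M[e]$, and $\rho$ is $\theta$-symmetric over $M[e]$. By homogeneity, each of $\varphi\in T$ and $\varphi\in T^*$ is therefore equivalent to the existence of a set that is coded by a real in $\rho$ and satisfies $\varphi$.
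\end{proof}

We now recall Solovay's measure on $\wp_{\omega_1}(Y)$ in the symmetric extension. Work in $M(\bR)$. Suppose $\tau\in\wp_{\bar\kappa}(M_\Lambda)^M$ and $\delta=\tau\cap\bar\kappa$ is inaccessible in $M$. Say that $\rho$ \textit{fits} $\tau$ if $\rho$ is a countable set of reals that is $\delta$-symmetric over $M$. Let $\tau(\rho)$ be the set of elements definable in $M(\bR)_\Lambda$ from parameters in $\tau\cup\rho$. For $Y\in M(\bR)_\Lambda$ and $E\subseteq\wp_{\omega_1}(Y)$, put $(Y,E)\in\cC^*$ if there are a real $x$ and a set $K\in\bar\cU$ such that
\begin{equation}\label{measure}
\tau(\rho)\cap Y\in E\quad\text{whenever $\tau\in K$, $\rho$ fits $\tau$ and $x\in\rho$.}
\end{equation}

Versions of the next two lemmas for a different hull forcing appear in \cite[Lemmas 5.8 and 3.5]{Koschat}.

\begin{lemma}\label{Ccorrect}
Suppose $Y,E\in V\cap M(\bR)_\Lambda$ and $E\subseteq\wp_{\omega_1}(Y)$. Then, in $V$, either $E$ or its complement contains a club. Moreover, $(Y,E)\in\cC$ if and only if $(Y,E)\in\cC^*$.
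\end{lemma}
\begin{proof}
By Corollary \ref{summary}(3), $V$ and $M(\bR)$ agree on $\wp_{\omega_1}(Y)$. We first check that $\cC^*$ contains $E$ or its complement. Let $Y$ and $E$ be definable in $M(\bR)$ from an element of $M$ and a real $x$. Suppose $\rho$ fits $\tau$ and $x\in\rho$. Then $\rho$ is symmetric over $M[x]$. Also, $\bR$ is symmetric over $M(\rho)[e]$ for any $M(\rho)$-generic enumeration $e$ of $\rho$ in $M(\bR)$. By homogeneity, the truth value of ``$\tau(\rho)\cap Y\in E$'' is independent of $\rho$, and can be computed from $\tau$ in $M[x]$. By the L\'evy--Solovay theorem it is constant on a set in $\bar\cU$.

It now suffices to show that if $(Y,E)\in\cC^*$, then $E$ contains a club in $V$. Fix $x$, $K_1\in\cU$ and $X_1\in h$ such that $K_1\in X_1$ and $X_1$ forces (\ref{measure}) for $K=\bar K_1$. We may assume that $X_1$ also forces $Y\in M(\bR)_\Lambda$. Work in $V$. Let $Z\prec H_\chi$ be countable and contain $\bX,X_1,Y$ and $x$, where $\chi$ is large. We show that $Z\cap Y\in E$.

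Let $X$ be the union of a $Z$-generic descending sequence of conditions in $Z$ that starts with $X_1$. Pick $\tau\in\bigcap(\cU\cap X)$ and let $X'=X[\{\tau\}]$. By fineness and normality, $X'\cap\tau=X\cap V_\Lambda$. Since our claim concerns only $V$, we may now assume that $X'\in h$. As $|\tau|<\kappa$, no stronger condition contains new elements of $\tau$. Hence
\[
\bar\tau=\pi^{-1}[X\cap V_\Lambda],\qquad\bar\tau\in\bar K_1.
\]
By the choice of $X$, we have $Z[h]\prec H_\chi[h]$, $Z[h]\cap V=Z$ and $Z[h]\cap X^*=X$. Therefore $Z[h]\cap M_\Lambda=\bar\tau$. Let $\rho=Z\cap\bR$. By elementarity, $\rho$ satisfies (S1)--(S3) over $M$ at $\bar\tau\cap\bar\kappa$, so it fits $\bar\tau$. Again by elementarity, $Z[h]\cap M(\bR)_\Lambda=\bar\tau(\rho)$. Thus $Z\cap Y=\bar\tau(\rho)\cap Y\in E$.
\end{proof}

\begin{lemma}\label{uBcorrect}
Every set of reals in $V\cap M(\bR)$ belongs to $\Gi$.
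\end{lemma}
\begin{proof}
Let $B$ be such a set. There are $m\in M_\Lambda$, a real $y$ and a formula $\psi$ such that for all reals $x$,
\begin{equation}\label{definition}
x\in B\iff M_\Lambda[x,y]\models\psi[x,y,m].
\end{equation}
Let $X_1\in h$ contain $\pi(m)$ and force (\ref{definition}) for the collapse of $\pi(m)$. Let $w_1=\pi^{-1}[X_1]\cap M_{\Lambda+\omega}$, which belongs to $M(\bR)$. Say that a countable $w\prec M_{\Lambda+\omega}$ is \textit{good for $x$} if
\begin{enumerate}
\item[(a)] $w_1\sqsubseteq w$ in the sense of $M$ and $\bar\kappa$, and
\item[(b)] letting $c:w\to Q$ be the transitive collapse, $(x,y)$ lies in a generic extension of $Q$ by a poset in $Q_{c(\bar\kappa)}$.
\end{enumerate}
Every real has a good $w$, of the form $\pi^{-1}[X]\cap M_{\Lambda+\omega}$ for a sufficiently strong $X\in h$.

We claim that for every $w\in M(\bR)$ that is good for $x$,
\begin{equation}\label{local}
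x\in B\iff Q_{c(\Lambda)}[x,y]\models\psi[x,y,c(m)].
\end{equation}
Indeed, $\pi[w]$ is countable and so lies in $V$. By Lemma \ref{projection}, $X=X_1[\pi[w]]$ is a condition below $X_1$ with $X\cap V_{\Lambda+\omega}=\pi[w]$. Let $M'$ be the model obtained from a generic containing $X$. The natural embedding of $Q$ into $M'_{\Lambda+\omega}$ is the identity on $Q_{c(\bar\kappa)}$, which is a rank initial segment of $M'$. So it lifts to the extensions by $(x,y)$. Since (\ref{definition}) holds for $M'$, we get (\ref{local}).

Fix a real $z$ such that $M[z]$ contains $y$ and an enumeration of $w_1$. In $M[z]$, let $U$ be the tree of attempts to build a real $x$, an enumeration of a set $w$ satisfying (a), and a generic filter witnessing (b), such that the right side of (\ref{local}) holds. Define $U'$ in the same way from $\neg\psi$. In $M(\bR)$ these trees project to $B$ and its complement. So $B\in Hom^*=\Gi$.
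\end{proof}

\section{A derived model representation of $D^\theta$}\label{sec:der}

Inside $M(\bR)$, define $D^*|\xi$ for $\xi<\Lambda$ as in Definition \ref{model}, using $Hom^*$, $T^*$ and $\cC^*$ in place of $\Gi$, $T$ and $\cC$.

\begin{lemma}\label{representation}
$D|\xi=D^*|\xi$ for all $\xi<\Lambda$.
\end{lemma}
\begin{proof}
The case $\xi=0$ is Corollary \ref{summary}(2), and limits are immediate. If $D|\xi=D^*|\xi$, then this set is contained in $V\cap M(\bR)_\Lambda$. The predicates agree on it by Lemmas \ref{Tcorrect} and \ref{Ccorrect}. Its countable subsets are the same in both models by Corollary \ref{summary}(3).
\end{proof}

We can now prove Theorem \ref{sealed}. Since $\Lambda$ can be taken arbitrarily large, Lemmas \ref{representation}, \ref{uBcorrect} and \ref{Ccorrect} give $\wp(\bR)\cap D=\Gi$ and clause 2. Universally Baire sets are determined and have universally Baire scales (see \cite{DMT}). So $D$ satisfies $\mathsf{AD}$ and that all sets of reals are Suslin. By a theorem of Martin and Woodin, $D\models\ADR$ (see \cite{AD}). This proves clause 1.

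For clause 3, fix $\alpha<\theta$. Call two formulas of $\cL_\alpha\cap D$ equivalent if their symmetric difference is not in $T$. This means that the same subsets of $\alpha$ satisfy them in $V^{Coll(\omega,{<}\theta)}$. Thus there are only set many equivalence classes, and there is a least $\eta$ such that $D|\eta$ meets all of them. Let $\bA_\alpha$ be the Boolean algebra of these classes, each restricted to $D|\eta$. It belongs to $D$, and is a complete Boolean algebra there. The next lemma contains clause 3.

\begin{lemma}\label{vopenka}
Suppose $A\subseteq\alpha$ lies in a generic extension of $V$ by a poset in $V_\theta$. Then the set $G_A$ of classes of formulas true of $A$ is a $D$-generic ultrafilter on $\bA_\alpha$, and $A\in D[G_A]$.
\end{lemma}
\begin{proof}
$A$ lies in an extension by $Coll(\omega,{<}\theta)$, so $G_A$ is a well-defined ultrafilter. Joins in $\bA_\alpha$ are given by disjunctions. So if the join of a set $E\in D$ is in $G_A$, then $G_A$ meets $E$. Finally, $\xi\in A$ if and only if the class of $v_\xi$ is in $G_A$.
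\end{proof}

For clause 4, fix $g$, $B$ and a formula $\varphi$. Choose a strong limit cardinal $\xi>\theta$ of cofinality greater than $\kappa$ such that $\varphi$ is absolute between $D|\xi$ and $D$, both in $V$ and in $V[g]$. Take $\Lambda>\xi$, and force with $\bX$ below a condition containing $\xi$ and $B$. Then $\bar\xi=\xi$. Also, $B=\pi(\bar B)$ is the canonical extension of $\bar B$ to $M(\bR)$, because $p[U]\subseteq p[\pi(U)]$ for every tree $U\in M$.

Let $\bR^*$ be $\kappa$-symmetric over $V[g]$, and hence over $V$, and let $B^*$ be the extension of $B$ to $V(\bR^*)$. By Lemma \ref{representation}, homogeneity and the elementarity of $\pi$,
\[
D|\xi\models\varphi[B]\iff(D^*|\xi)^{V(\bR^*)}\models\varphi[B^*],
\]
where $\cC^*$ is now defined from $\cU$. The same equivalence holds for $V[g]$ and $B^g$, using the measure generated by the sets $\{\tau[g]:\tau\in K\}$ for $K\in\cU$. The two right sides are the same statement. Indeed, $V[g](\bR^*)=V(\bR^*)$, and $Hom^*$ and $T^*$ are unchanged. So is $\cC^*$, since $\tau[g](\rho)=\tau(\rho)$ once $\rho$ contains a code for $g$. This finishes the proof of Theorem \ref{sealed}.

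\section{Coding sets of countable sequences}\label{sec:codes}

From now on, $\OD$ means ordinal definable in $(D,\in,T\cap D,\cC\cap D)$, and $H$ is the corresponding $\mathrm{HOD}$. Fix a cardinal $\gamma>\theta$ and let
\[
N_\gamma=H(\gamma^\omega)=\bigcup\{L(S,\gamma^\omega):S\in H\text{ is a set of ordinals}\}.
\]
This is an inner model of $\ZF$ contained in $D$. By rearranging coordinates, we identify finite and countable sequences from $\gamma^\omega$ with elements of $\gamma^\omega$.

\begin{lemma}\label{N}
$\wp(\bR)\cap N_\gamma=\Gi$ and $N_\gamma\models\DC+\ADR$.
\end{lemma}
\begin{proof}
Work in $D$. By theorems of Martin and Kunen, every set of reals is homogeneously Suslin via measures on ordinals below $\Theta$, and every such measure is $\OD$ (see \cite{AD} and \cite[Section 2.2]{KMS}). There are fewer than $\gamma$ of these measures. Choose $\eta$ so that the direct limit along any ill-founded tower of them is ill-founded below the image of $\eta$. Let $S\in H$ code all the natural maps between the ultrapowers of $\eta$ by these measures. A homogeneity system is given by an element of $\gamma^\omega$, and from it and $S$ one computes which of its towers are well-founded. So $\Gi\subseteq L(S,\gamma^\omega)$. Hence $N_\gamma$ and $D$ have the same sets of reals, and $N_\gamma\models\ADR$.

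For $\DC$ it suffices to consider a relation on some $\xi\times\gamma^\omega$. In $V$, build a path $((\xi_n,s_n):n<\omega)$ in which each $\xi_n$ is least possible given $s_n$ and the earlier choices. Then $(s_n:n<\omega)\in N_\gamma$, and it determines the path.
\end{proof}

We will use two consequences of Theorem \ref{sealed}. The first, which follows from $\mathsf{AD}$, is that
\begin{equation}\label{countable}
\text{in $D$, a well-orderable family of subsets of a countable set is countable.}
\end{equation}
For the second, let $Y\in D$ be $\OD$. ``Almost all $Z$'' will mean club many $Z\in\wp_{\omega_1}(Y)$. The ultrapower of the ordinals by the club filter, formed with the functions in $D$, is well-founded. Let $j_Y$ be its embedding. If $Z\mapsto S_Z$ is an $\OD$ function whose values are sets of ordinals, then the set of ordinals that it represents is $\OD$, and so lies in $H$. In particular $j_Y(S)\in H$ for every set of ordinals $S\in H$. Similarly $j_Y\rest\gamma\in H$. By countable completeness, the constant function with value $s\in\gamma^\omega$ represents $j_Y\circ s$.

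\begin{definition}
A set $C\subseteq\gamma^\omega$ is \textbf{coded} if there are a set of ordinals $S\in H$, an ordinal $\eta$ and a formula $\psi$ such that $C=\{s\in\gamma^\omega:L_\eta[S,s]\models\psi[S,s]\}$.
\end{definition}

By reflection, we may use $L[S,s]$ in place of $L_\eta[S,s]$. Coded sets are $\OD$, and they are closed under complements. The union and the intersection of an $\OD$ family of coded sets are coded, because the least codes of its members form a set in $H$.

The next two lemmas adapt Woodin's argument for obtaining $\infty$-Borel codes from a fine measure. Compare \cite[Theorem 5]{IT}.

\begin{lemma}\label{proj}
If $C\subseteq\gamma^\omega\times\gamma^\omega$ is coded, then so is $\{s:\exists t\,(s,t)\in C\}$.
\end{lemma}
\begin{proof}
Let $Y=\gamma^\omega$. For countable $Z\subseteq Y$, let $\bB_Z$ be the Vop\v{e}nka algebra of nonempty subsets of $Z\times Z$ that are $\OD$ from $Z$, copied onto an ordinal. It is countable by (\ref{countable}). Let $S_Z$ be a set of ordinals, uniformly $\OD$ from $Z$, that records $\gamma$, a fixed code for $C$, the algebra $\bB_Z$, and the canonical name for the generic pair. Let $\psi^*[S_Z,s]$ be the statement
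\begin{center}
``$Coll(\omega,\bB_Z)$ forces that for some $t\in\gamma^\omega$, $(s,t)$ satisfies the code for $C$''.
\end{center}

If $L[S_Z,s]\models\psi^*[S_Z,s]$, then by (\ref{countable}) there is a generic over this model in $V$. It provides a $t$ with $(s,t)\in C$. Conversely, suppose $(s,t)\in C$ and $s,t\in Z$. By Vop\v{e}nka's theorem, $(s,t)$ lies in a $\bB_Z$-generic extension of $L[S_Z]$. That extension is generic over $L[S_Z,s]$ for a quotient of $\bB_Z$, and the quotient is absorbed by $Coll(\omega,\bB_Z)$. By homogeneity, $L[S_Z,s]\models\psi^*[S_Z,s]$.

So $s$ is in the projection of $C$ if and only if $L[S_Z,s]\models\psi^*[S_Z,s]$ for almost all $Z$. Let $S^*\in H$ be represented by $Z\mapsto S_Z$. The models $L[S_Z,s]$ are uniformly well-ordered, so \L o\'s's theorem applies. It shows that the last condition is equivalent to $L[S^*,j_Y\circ s]\models\psi^*[S^*,j_Y\circ s]$. As $j_Y\rest\gamma\in H$, this gives a code.
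\end{proof}

Recall that $L(S,\gamma^\omega)$ is the range of a definable map $F$ on $Ord\times\gamma^\omega$, where $F(\xi,s)$ is the value of the $\xi$th term of the ramified language at the parameters listed by $s$. The same definition gives a surjection $F^\rho:Ord\times\rho\to L(S,\rho)$ whenever $\rho\subseteq\gamma^\omega$ is nonempty and closed under the coding and decoding of finite sequences.

\begin{lemma}\label{definable}
Let $S\in H$ be a set of ordinals. Every relation on $\gamma^\omega$ that is definable in $L(S,\gamma^\omega)$ from $S$ and ordinals is coded. Hence every subset of $\gamma^\omega$ in $N_\gamma$ has the form $\{s:(s,t)\in C\}$, with $C$ coded and $t\in\gamma^\omega$.
\end{lemma}
\begin{proof}
For a ranked formula $\psi$ and ordinals $\xi_1,\dots,\xi_n$, consider the set of $\vec s$ such that $\psi[F(\xi_1,s_1),\dots,F(\xi_n,s_n)]$ holds. We show by induction on rank that these sets are coded. Atomic statements about ordinals, $S$ and members of $\gamma^\omega$ are coded. Other atomic statements unravel to formulas of lower rank. Boolean connectives preserve being coded. An existential quantifier over a level of the hierarchy gives the union, over an $\OD$ set of terms, of projections of coded sets, so Lemma \ref{proj} applies. The lemma now follows by reflection.
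\end{proof}

\begin{lemma}\label{trace}
Let $S\in H$ be a set of ordinals and $Y=\gamma^\omega\cup(\wp(\gamma^\omega)\cap N_\gamma)$. For almost all $Z\in\wp_{\omega_1}(Y)$, letting $\rho=Z\cap\gamma^\omega$, every subset of $\rho$ in $L(S,\rho)$ has the form $E\cap\rho$ for some $E\in Z\cap\wp(\gamma^\omega)$.
\end{lemma}
\begin{proof}
Write $j=j_Y$ and $\rho_Z=Z\cap\gamma^\omega$. Form the ultraproduct of the models $L(S,\rho_Z)$ using the functions in $D$. We check that \L o\'s's theorem holds. Suppose an existential statement is true for almost all $Z$. For each such $Z$ it has a witness $F^{\rho_Z}(\xi,u)$ with $u\in Z$. By Fodor's lemma, a single $u$ works for stationarily many $Z$, and so by Theorem \ref{sealed}(2) it works for almost all $Z$. Taking the least $\xi$ gives a choice of witnesses in $D$.

By normality, $Z\mapsto\rho_Z$ represents $\rho^*=\{j\circ s:s\in\gamma^\omega\}$. So the ultraproduct is $L(j(S),\rho^*)$. Note that $j(S)$, $j\rest\gamma$ and $\rho^*$ belong to $N_\gamma$.

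Suppose the lemma fails. As above, there is a single $u$ such that for almost all $Z$ there is a least $\xi_Z$ for which $E_Z=F^{\rho_Z}(\xi_Z,u)$ is a counterexample. Let
\[
E=\{s\in\gamma^\omega:s\in E_Z\text{ for almost all }Z\}.
\]
If $\xi^*$ is the ordinal represented by $Z\mapsto\xi_Z$, then $s\in E$ if and only if $j\circ s\in F^{\rho^*}(\xi^*,j\circ u)$ in $L(j(S),\rho^*)$. Hence $E\in N_\gamma$, and so $E\in Z$ for almost all $Z$. Taking a diagonal intersection, $E\cap\rho_Z=E_Z$ for almost all $Z$. This contradicts the choice of $E_Z$.
\end{proof}

\section{A proof of Theorem \ref{main}}\label{sec:main}

We prove a slightly more general statement, which is needed in Section \ref{sec:dist}.

\begin{theorem}\label{general}
Suppose $k$ is generic for a $\sigma$-distributive poset in $V_\theta$, possibly trivial, and $A\in V[k]$ is a subset of some $\alpha<\theta$. Let $\gamma>\max(\theta,|\bA_\alpha|)$ be a strong limit cardinal of uncountable cofinality. Then there are a poset in $N_\gamma$ that is complete in $V$ and an $N_\gamma$-generic filter $G\in V[k]$ on it such that $A\in N_\gamma[G]$.
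\end{theorem}

Theorem \ref{main} follows. Given a rank initial segment of $V$, take $\theta$ above its cardinality, let $k$ be trivial, and let $A$ code the segment. Then apply Theorem \ref{general} and Lemma \ref{N}.

We begin the proof of Theorem \ref{general}. Write $N=N_\gamma$ and $\bA=\bA_\alpha$, and let $G_A$ be as in Lemma \ref{vopenka}. The algebra $\bA$ is $\OD$, but we do not know that it belongs to $N$. We therefore replace it by its best coded approximation.

Let $\mathcal F$ be the set of $\OD$ functions $f:\beta^\omega\to\bA$ with $\beta<\gamma$. By the choice of $\gamma$, it has an $\OD$ enumeration of length at most $\gamma$, and each member of $\gamma^\omega$ lies in some $\beta^\omega$ with $\beta<\gamma$. An \textit{expression} is a finite sequence
\[
p=((f_1,s_1),\dots,(f_n,s_n)),\qquad f_i\in\mathcal F,\ s_i\in\mathrm{dom}(f_i).
\]
Its \textit{value} is $\|p\|=f_1(s_1)\wedge\dots\wedge f_n(s_n)\in\bA$. Replacing each $f_i$ by its index, we regard expressions as elements of $\gamma^\omega$. For $\vec f=(f_1,\dots,f_n)$, let
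\[
W_{\vec f}=\{\vec u\in\textstyle\prod_i\mathrm{dom}(f_i):f_1(u_1)\wedge\dots\wedge f_n(u_n)\neq0\}.
\]
Let $C_{\vec f}$ be the intersection of all the coded sets that contain $W_{\vec f}$. Since $W_{\vec f}$ is $\OD$, $C_{\vec f}$ is coded.

Let $\bP$ be the set of expressions $((f_i,s_i))_i$ with $\vec s\in C_{\vec f}$. A condition $p$ extends $q$ if every pair occurring in $q$ occurs in $p$. The set $\bP$ is the union of an $\OD$ family of coded sets. So it is coded, and $\bP\in N$. Let $G$ be the set of expressions $p$ with $\|p\|\in G_A$.

\begin{lemma}\label{generic}
$G$ is an $N$-generic filter on $\bP$, and $A\in N[G]$.
\end{lemma}
\begin{proof}
An expression with nonzero value is a condition, so $G\subseteq\bP$. As $G$ is upward closed and closed under concatenation, it is a filter. To recover $A$, let $f_\xi$ be the constant function on $1^\omega$ whose value is the class of $v_\xi$. The map sending $\xi$ to the index of $f_\xi$ is in $H$, and $\xi\in A$ if and only if $((f_\xi,\vec 0))\in G$.

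Let $E\in N$ be dense in $\bP$. By Lemma \ref{definable}, there are a coded set $C$, an ordinal $\beta<\gamma$ and $t\in\beta^\omega$ such that $E=E_t$, where $E_u$ denotes the set of expressions $p$ with $(p,u)\in C$. Define $f:\beta^\omega\to\bA$ by
\[
f(u)=\neg\bigvee\{\|p\|:p\in E_u\}.
\]
Then $f\in\mathcal F$. Suppose that $G\cap E=\emptyset$. Since $G_A$ is $D$-generic, $f(t)\in G_A$. So $((f,t))$ is a condition. Let $p=((f_i,s_i))_{i\le n}\in E$ extend it, say with $(f_l,s_l)=(f,t)$.

For $\vec u\in\prod_i\mathrm{dom}(f_i)$, write $p_{\vec u}=((f_i,u_i))_{i\le n}$, and let
\[
C'=\{\vec u:p_{\vec u}\in E_{u_l}\}.
\]
This set is coded, and $\vec s\in C'$. If $\vec u\in C'$, then $\|p_{\vec u}\|\wedge f(u_l)=0$ by the definition of $f$. On the other hand $\|p_{\vec u}\|\le f(u_l)$, because $f_l=f$. So $\|p_{\vec u}\|=0$. Thus the complement of $C'$ is a coded set that contains $W_{\vec f}$ and omits $\vec s$. This contradicts $\vec s\in C_{\vec f}$.
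\end{proof}

From now on we give $\bP$ its separative order, in which $p\le q$ if every extension of $p$ is compatible with $q$. $G$ remains an $N$-generic filter. Every countable $g\subseteq G$ in $V[k]$ has a lower bound in $\bP$. Indeed, $g\in N$ because $k$ adds no countable sequences, and $G$ meets the dense set of conditions that are either below all members of $g$ or incompatible with one of them.

\begin{lemma}\label{closure}
There is $p\in G$ such that $\{q\in\bP:q\le p\}$ is complete in $V$.
\end{lemma}
\begin{proof}
By Lemma \ref{definable}, the following are coded: $\bP$, its order, and the set $LB$ of $\omega$-sequences of conditions that have a lower bound. Let $S\in H$ record codes for all three. For countable $\rho\subseteq\gamma^\omega$, the poset $\bP\cap\rho$ then belongs to $L(S,\rho)$. Let $\Phi$ be the following statement about a generic $g\subseteq\bP\cap\rho$:
\begin{center}
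``$Coll(\omega,g)$ forces that the generic enumeration of $g$ satisfies the code for $LB$''.
\end{center}
If $g\in V$ is generic over $L(S,\rho)$, then
\begin{equation}\label{Phi}
L(S,\rho)[g]\models\Phi\iff g\text{ has a lower bound in }\bP.
\end{equation}
To see this, let $r\in\gamma^\omega$ list $\rho$ and $g$. Then $L(S,\rho)[g]\subseteq L[S,r]$. By (\ref{countable}), $V$ contains enumerations of $g$ that are generic over $L(S,\rho)[g]$ and extend any given condition. Each of them is in $LB$ exactly when $g$ has a lower bound.

Let $Y$ be as in Lemma \ref{trace}, and let $K\subseteq\wp_{\omega_1}(Y)$ be a club on which its conclusion holds for $S$. It is still a club in $V[k]$. Suppose that, in $V$ or in $V[k]$, $Z\prec H_\chi$ is countable, $\bP,Y\in Z$ and $Z\cap Y\in K$. Let $\rho=Z\cap\gamma^\omega$. We claim that
\begin{equation}\label{upgrade}
\begin{array}{c}
\text{every filter on $\bP\cap Z$ that meets all the dense sets in $Z\cap N$}\\
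\text{is generic over $L(S,\rho)$.}
\end{array}
\end{equation}
Indeed, a dense subset of $\bP\cap\rho$ in $L(S,\rho)$ has the form $E\cap\rho$ with $E\in Z\cap N$, and by elementarity $E$ is a dense subset of $\bP$.

Work in $V[k]$ and take such a $Z$ with $G\in Z$. By Lemma \ref{generic}, elementarity and (\ref{upgrade}), $G\cap Z$ is generic over $L(S,\rho)$. It belongs to $V$ and has a lower bound. By (\ref{Phi}), some member of $G\cap Z$ forces $\Phi$ over $L(S,\rho)$. By Fodor's lemma, there is a single $p\in G$ for which
\[
E_p=\{\rho\in\wp_{\omega_1}(\gamma^\omega):p\in\rho\text{ and $p$ forces $\Phi$ over }L(S,\rho)\}
\]
is stationary in $V[k]$. But $E_p\in D$. By Theorem \ref{sealed}(2), $E_p$ contains a club in $V$.

Now work in $V$. For club many countable $Z\prec H_\chi$ containing $\bP$ and $Y$, we have $Z\cap Y\in K$ and $\rho=Z\cap\gamma^\omega\in E_p$. Let $g$ be a filter on $\bP\cap Z$ that contains $p$ and meets all the dense sets in $Z$. By (\ref{upgrade}), $g$ is generic over $L(S,\rho)$, so $L(S,\rho)[g]\models\Phi$. By (\ref{Phi}), $g$ has a lower bound.
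\end{proof}

The restrictions of $\bP$ and $G$ to the conditions below $p$ witness Theorem \ref{general}. This completes the proof of Theorem \ref{main}.

\section{Distributive forcing can be replaced by closed forcing}\label{sec:dist}

We end by proving Corollary \ref{distributive}. The following fact is standard.

\begin{lemma}\label{absorb}
If $\bP$ is complete and $q\in\bP$, then for all large $\lambda$, $Coll(\omega_1,\lambda)$ adds a $V$-generic filter on $\bP$ containing $q$.
\end{lemma}
\begin{proof}
Consider the pairs $(Z,g)$ such that $Z$ is in the club of Definition \ref{complete} and $g$ is a filter on $\bP\cap Z$ that contains $q$ and meets the dense sets in $Z$. Order them by reverse inclusion in both coordinates. This poset is $\sigma$-closed. Given $(Z,g)$ and a dense set $E$, choose $r\in E$ below a lower bound of $g$. Any pair $(Z',g')$ with $Z\subseteq Z'$ and $r\in g'$ extends $(Z,g)$. So the union of the second coordinates of a generic is $V$-generic for $\bP$. Finally, every $\sigma$-closed poset is absorbed by $Coll(\omega_1,\lambda)$ for all large $\lambda$.
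\end{proof}

Suppose $k$ is generic for a $\sigma$-distributive poset and $w\in V[k]$ witnesses the $\Sigma_1$ statement $\varphi[a]$. Let $A\in V[k]$ be a set of ordinals coding the transitive closure of $\{w\}$. Choose $\theta$ above $\sup A$ and the rank of the poset. Choose $\gamma$ as in Theorem \ref{general}, and large enough that $a\in L(\Gi,\gamma^\omega)\subseteq N_\gamma$. Let $\bP$ and $G$ be given by that theorem.

Then $w\in N_\gamma[G]$, so some $q\in G$ forces $\varphi[a]$ over $N_\gamma$. Since $\bP$ is complete in $V$, Lemma \ref{absorb} shows that for all large $\lambda$, every extension of $V$ by $Coll(\omega_1,\lambda)$ contains an $N_\gamma$-generic $G'\subseteq\bP$ with $q\in G'$. Then $\varphi[a]$ holds in $N_\gamma[G']$, and by upward absoluteness it holds in the extension. This proves Corollary \ref{distributive}.

\begin{thebibliography}{KMS26}

\bibitem[IT19]{IT} D. Ikegami and N. Trang, \textit{On supercompactness of $\omega_1$}, arXiv:1904.01815.

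\bibitem[Kos26]{Koschat} L. Koschat, \textit{Weak Sealing for the Chang-plus model over uB}, arXiv:2612.47425.

\bibitem[KMS26]{KMS} L. Koschat, S. M\"uller and G. Sargsyan, \textit{A coarse core model induction argument}, arXiv:2612.47416.

\bibitem[Lar04]{Tower} P. B. Larson, \textit{The stationary tower: notes on a course by W. Hugh Woodin}, University Lecture Series 32, American Mathematical Society, 2004.

\bibitem[Lar23]{AD} P. B. Larson, \textit{Extensions of the Axiom of Determinacy}, University Lecture Series 78, American Mathematical Society, 2023.

\bibitem[MS23]{MS} S. M\"uller and G. Sargsyan, \textit{Towards a generic absoluteness theorem for Chang models}, arXiv:2304.07623.

\bibitem[Pov26]{Poveda} A. Poveda, \textit{The failure of the Ultimate-L conjecture}, arXiv:2612.36019.

\bibitem[ST21]{ST} G. Sargsyan and N. Trang, \textit{Sealing from iterability}, Trans. Amer. Math. Soc. Ser. B \textbf{8} (2021), 229--248.

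\bibitem[She98]{Shelah} S. Shelah, \textit{Proper and improper forcing}, second edition, Springer, 1998.

\bibitem[Ste09]{DMT} J. R. Steel, \textit{The derived model theorem}, in Logic Colloquium 2006, Cambridge University Press, 2009, 280--327.

\end{thebibliography}
\end{document}
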